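\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Ltwo{{\rm L}^2}
\newcommand\Lone{{\rm L}^1}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Admissible vectors and bases of translates]{Admissible vectors and orthonormal bases of translates for the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous wavelet transforms, admissible vectors, nonunimodular groups, frames of translates, [IN]-groups}

\begin{abstract}
By a theorem of F\"uhr, the left regular representation $\lambda_G$ of a second countable nonunimodular group has an admissible vector if it is type I. We remove the type I assumption and settle the problem for all locally compact groups: $\lambda_G$ has an admissible vector iff $G$ is discrete, or nonunimodular and first countable. We determine exactly which weighted $\Lone$-spaces contain such a vector. We also solve the discrete version of the problem: $\Ltwo(G)$ has a frame of left translates of one function iff it has an orthonormal basis of this form, iff $G$ is first countable and is either discrete or not an [IN]-group. This answers a question of F\"uhr and Oussa and disproves their conjecture on Riesz bases of translates.
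\end{abstract}

\maketitle

\section*{Introduction}

This paper is about two ways, one continuous and one discrete, of generating $\Ltwo(G)$ from the translates of a single function. Let $\pi$ be a unitary representation of a locally compact group $G$ on ${\mathcal H}_\pi$. For $g,f\in{\mathcal H}_\pi$ put
\[ V_g f(x)=\langle f,\pi(x)g\rangle\qquad(x\in G). \]
The vector $g$ is {\bf admissible} if $V_g$ maps ${\mathcal H}_\pi$ isometrically into $\Ltwo(G)$. In that case $g$ is cyclic, and the {\bf continuous wavelet transform} $V_g$ embeds $\pi$ in the left regular representation $\lambda_G$. Irreducible subrepresentations of $\lambda_G$ always have admissible vectors \cite{DuMo,GrMoPa}.

F\"uhr \cite{Fu1} proved that $\lambda_G$ itself has an admissible vector when $G$ is second countable and nonunimodular and $\lambda_G$ is type I. His proof rests on the Plancherel theory of Duflo and Moore \cite{DuMo}; see also \cite{Fu3}. For unimodular groups, admissibility was later studied without the type I assumption by means of traces \cite{Fu2}. For general groups there are criteria in terms of Hilbert algebras \cite{GoWi} and of weights on von Neumann algebras \cite{Go}. To our knowledge, however, the existence of an admissible vector for $\lambda_G$ has remained open for general nonunimodular groups.

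The discrete problem was posed by F\"uhr and Oussa \cite{FuOu}. They ask which groups have a {\bf frame of translates}, that is, a frame of $\Ltwo(G)$ of the form $(\lambda_G(\gamma)g)_{\gamma\in\Gamma}$ with $\Gamma\subset G$. Combining \cite{Fu1} with the discretization theorem of Freeman and Speegle \cite{FrSp}, they obtain such frames for type I nonunimodular groups, and deduce their existence for ${\rm SL}(2,\RR)$ and other groups. They exclude the nondiscrete {\bf [IN]-groups}, i.e., those with a compact conjugation-invariant neighborhood of the identity. They also conjecture that only discrete groups have Riesz bases of translates.

The following example, in the spirit of the superwavelets of \cite{HaLa}, shows what can happen.

\begin{ex}\label{toy}
Let $G$ be the $ax+b$-group, with left Haar measure $a^{-2}\,db\,da$. Then $\lambda_G$ is equivalent to the representation
\[ \pi(b,a)f(\xi)=a^{1/2}e^{-2\pi i b\xi}f(a\xi) \]
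on $\bigoplus_{j\ge0}\Ltwo(\RR)$. Put $S=\{\xi:1/4<|\xi|\le1/2\}$ and $g=(1_{2^{-j}S})_{j\ge0}$. The sets $2^{-j}S$ are disjoint, so Plancherel's formula in $b$ gives $\|V_gf\|^2=\|f\|^2\log2$. Thus a multiple of $g$ is admissible.

These sets also tile $[-1/2,1/2]$. Hence, for fixed $k$, the vectors $\pi(2^kn,2^k)g$ with $n\in\ZZ$ form an orthonormal basis of $\bigoplus_{j\ge0}\Ltwo(2^{-j-k}S)$. Letting $k$ run through $\ZZ$, we get an orthonormal basis of the whole space.
\end{ex}

The example relies on an explicit decomposition of $\lambda_G$. The results below need no such information, and $G$ is an arbitrary locally compact group unless stated otherwise. The main theorem is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] $\lambda_G$ has an admissible vector iff $G$ is discrete, or nonunimodular and first countable.
\item[(b)] If $G$ is nonunimodular, every cyclic subrepresentation of $\lambda_G$ has an admissible vector.
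\end{enumerate}
\end{thm}

\begin{cor}
A representation of a nonunimodular group $G$ has an admissible vector iff it is equivalent to a cyclic subrepresentation of $\lambda_G$. If $G$ is first countable, the word ``cyclic'' can be omitted.
\end{cor}

\begin{proof}
Necessity was noted above, and sufficiency is part (b). If $G$ is first countable, then $\lambda_G$ is cyclic by part (a), and so are its subrepresentations.
\end{proof}

The proof also controls the decay of the vector. By a {\bf weight} we mean a Borel function $\omega:G\to[1,\infty)$, bounded on compact sets, with $\omega(xy)\le\omega(x)\omega(y)$. Let $X_\omega$ be the Banach space of continuous functions $g$ with
\[ \|g\|_\omega=\|\omega g\|_1+\sup|\omega g|<\infty . \]
Let $\Delta$ denote the modular function.

\begin{thm}\label{decay}
Let $G$ be first countable and nondiscrete, and let $\omega$ be a weight. Then $\lambda_G$ has an admissible vector $g$ with $\omega g\in\Lone(G)$ iff
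\begin{equation}\label{cond}
\omega(s)<\Delta(s)^{-1/2}\quad\text{for some }s\in G .
\end{equation}
In that case every $a\in C_c(G)$ with $\|V_a\|\le1$ is a limit in $X_\omega$ of admissible vectors. If $G$ is a Lie group, these can be chosen smooth, with all left invariant derivatives in $X_\omega$.
\end{thm}

For nonunimodular $G$, the weight $\max(1,\Delta^{-\alpha})$ satisfies \eqref{cond} for $0\le\alpha<1/2$, but not for $\alpha=1/2$. If $G$ is also compactly generated, with word length $|\cdot|$, then $e^{\varepsilon|x|}$ satisfies \eqref{cond} for small $\varepsilon>0$. So there are admissible vectors with exponential decay.

The second half of Example \ref{toy} generalizes even further than the first.

\begin{thm}\label{basis}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are $g\in\Ltwo(G)$ and $\Gamma\subset G$ such that $(\lambda_G(\gamma)g)_{\gamma\in\Gamma}$ is an orthonormal basis of $\Ltwo(G)$.
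\item[(b)] $G$ has a frame of translates.
\item[(c)] $G$ is first countable, and is either discrete or not an {\rm[IN]}-group.
\end{enumerate}
If $G$ is second countable and not an {\rm[IN]}-group, the functions $g$ occurring in {\rm(a)} are dense in the unit sphere of $\Ltwo(G)$.
\end{thm}

Since [IN]-groups are unimodular, every group covered by Theorem \ref{main}(a) has an orthonormal basis of translates. So do many unimodular groups, among them the Heisenberg group.

From \cite{Fu1} we take the idea of reducing the norm of a vector by shifting it in a direction where $\Delta$ is small. In place of Plancherel theory we use Baire's theorem and the operator M\"obius transformation familiar from Harris' proof of the Russo--Dye theorem \cite{Ha}. The proof of Theorem \ref{basis} adds to $g$ small, distant copies of the functions to be approximated. A related device was used for translates in ${\rm L}^p(\RR^d)$, $p>2$, in \cite{FOSZ}. The main difficulty here is to restore exact orthogonality afterwards.

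Our notation is as follows. The identity of $G$ is $e$, and $\mu$ is a left Haar measure, so that $\mu(Ax)=\Delta(x)\mu(A)$. The left and right regular representations are
\[ \lambda(x)f(y)=f(x^{-1}y),\qquad \rho(x)f(y)=\Delta(x)^{1/2}f(yx). \]
We write $\tilde g(x)=\overline{g(x^{-1})}$ and $\kappa_g(x)=\langle\lambda(x)g,g\rangle$. The symbol $\|\cdot\|$ stands for the Hilbert space norm or the operator norm, and $\Ltwo_c$ is the space of compactly supported functions in $\Ltwo(G)$.

\section{Convolution operators}

This section collects the formulas we need and proves the necessary conditions in the three theorems. For $f,g\in\Ltwo(G)$ we have $V_gf=f*\tilde g$. If $\Delta^{-1/2}g$ is integrable, a change of variables gives
\begin{equation}\label{int}
V_g=\int_G\overline{g(y)}\,\Delta(y)^{-1/2}\rho(y)\,d\mu(y),\qquad \|V_g\|\le\|\Delta^{-1/2}g\|_1 .
\end{equation}
For $a,b\in C_c(G)$ and $s\in G$ it follows that
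\begin{equation}\label{alg}
V_aV_b=V_{a*b},\qquad V_a^*=V_{\tilde a},\qquad \rho(s)V_a=V_{\Delta(s)^{1/2}\lambda(s)a}.
\end{equation}

Call $\varphi\in\Ltwo_c$ a {\bf bump} if $\varphi\ge0$ and $\int\Delta^{-1/2}\varphi\,d\mu=1$. Then $V_\varphi$ is an average of the unitaries $\rho(y)$, $y\in\supp\varphi$, so $\|V_\varphi\|\le1$. As $\supp\varphi$ shrinks to $e$,
\begin{equation}\label{unit}
\|(I-V_\varphi)f\|\to0,\qquad\|(I-V_\varphi)V_a\|\to0\qquad(f\in\Ltwo(G),\ a\in C_c(G)).
\end{equation}
The second limit follows from \eqref{int}, \eqref{alg} and the continuity of translation in $\Lone(G)$.

Most of the next proposition is known. For (a) see \cite{GrMo}. The unimodular half of (b) is in \cite{Fu1}, and (c) is in \cite{FuOu}, both for second countable groups. We include the short proofs.

\begin{prop}\label{nec}
\begin{enumerate}
\item[(a)] If $\lambda_G$ is cyclic, then $G$ is first countable. If $G$ is first countable, the left translates of some countable subset of $\Ltwo(G)$ span a dense subspace.
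\item[(b)] Let $g$ be admissible for $\lambda_G$. If $G$ is unimodular, or if $\Delta^{-1/2}g\in\Lone(G)$, then $G$ is discrete.
\item[(c)] An {\rm[IN]}-group with a frame of translates is discrete.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $g$ be cyclic. If $\rho(x)g=g$, then $\rho(x)$ fixes all left translates of $g$, so $x=e$. Hence $\{e\}$ is the intersection of the open sets $\{x:\|\rho(x)g-g\|<1/n\}$. In a locally compact space, a $G_\delta$-point has a countable neighborhood base. For the second claim, take a sequence of bumps $\varphi_n$ with supports shrinking to $e$. If $f$ is orthogonal to all their translates, then $f=\lim V_{\varphi_n}f=0$.

(b) It suffices to find $C$ with $\|h\|\le C\|h\|_1$ for all $h\in\Ltwo_c$. Indeed, taking $h=1_W$ then shows that all compact neighborhoods $W$ of $e$ have measure at least $C^{-2}$. In the unimodular case,
\[ \|h\|=\|h*\tilde g\|\le\|h\|_1\|g\| . \]
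In the other case, \eqref{int} and \eqref{alg} show that $I=V_g^*V_g$ is a norm limit of operators $V_a$ with $a\in C_c(G)$. If $\|I-V_a\|\le1/2$, then $\|h\|\le2\|h*\tilde a\|\le2\|\tilde a\|\,\|h\|_1$.

(c) Let $(\lambda(\gamma)g)_{\gamma\in\Gamma}$ be a frame. Choose a neighborhood $W_0$ of $e$ on which $|\kappa_g|\ge\|g\|^2/2$. The upper frame inequality, applied to $\lambda(y)g$, bounds $|\Gamma\cap yW_0|$ uniformly in $y$. Let $K$ be a compact invariant neighborhood of $e$. Covering $K$ by finitely many left translates of $W_0$, we find $n$ with
\[ |\Gamma\cap Ky|=|\Gamma\cap yK|\le n\qquad(y\in G). \]
So no point lies in more than $n$ of the sets $\gamma^{-1}K$, and $\sum_\gamma\int_K|\lambda(\gamma)g|^2\,d\mu\le n\|g\|^2$. Discarding the terms that vanish almost everywhere on $K$, we obtain a countable sum $F=\sum_\gamma|\lambda(\gamma)g|^2$ that is integrable over $K$. If $A$ is the lower frame bound and $W\subset K$, then
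\[ A\mu(W)\le\sum_\gamma|\langle1_W,\lambda(\gamma)g\rangle|^2\le\mu(W)\int_WF\,d\mu . \]
Hence $\mu(W)$ cannot be positive and arbitrarily small, and $G$ is discrete.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{decay}}

We start from a strict contraction $V_g$ and make it almost isometric on a given vector, while changing $g$ very little. The following classical identity keeps the operator norm under control.

\begin{lemma}\label{moebius}
Let $V,Z$ be operators on a Hilbert space with $\|V\|<1$ and $\|Z\|\le1$. Put $D=(I-V^*V)^{1/2}$, $D_*=(I-VV^*)^{1/2}$ and
\[ \Phi=V+D_*Z(I+V^*Z)^{-1}D . \]
For any vector $f$ and $y=(I+V^*Z)^{-1}Df$,
\[ \|f\|^2-\|\Phi f\|^2=\|y\|^2-\|Zy\|^2 . \]
In particular $\|\Phi\|\le1$.
\end{lemma}

\begin{proof}
Since $V^*D_*=DV^*$, the operator matrix $\left(\begin{smallmatrix}V&D_*\\ D&-V^*\end{smallmatrix}\right)$ is an isometry. It maps $(f,Zy)$ to $(\Phi f,y)$.
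\end{proof}

Now fix a weight $\omega$ and an element $s$ satisfying \eqref{cond}. Submultiplicativity of $\omega$ gives
\begin{equation}\label{norms}
\|\lambda(x)a\|_\omega\le\omega(x)\|a\|_\omega,\qquad\|a*b\|_\omega\le\|a\|_\omega\|b\|_\omega\qquad(a,b\in C_c(G)).
\end{equation}
Let ${\mathcal B}_0=\{g\in C_c(G):\|V_g\|<1\}$, and let ${\mathcal B}$ be its closure in $X_\omega$.

\begin{lemma}\label{push}
Let $g\in{\mathcal B}_0$, let $f\in\Ltwo(G)$ be a unit vector, and let $\varepsilon>0$. There is $g'\in{\mathcal B}_0$ with $\|g'-g\|_\omega<\varepsilon$ and $\|V_{g'}f\|>1-\varepsilon$.
\end{lemma}

\begin{proof}
Put $V=V_g$ and $R=(1-\|V\|)^{-1}$, and let $0<\eta<1/2$. By \eqref{unit} there is a continuous bump $\varphi$ such that $E=V_\varphi$ satisfies
\[ \|(I-E)Df\|+R\,\|(I-E)V^*\|\le\frac{\eta}{2R}. \]
Apply Lemma \ref{moebius} with $Z=Z_n=\rho(s)^nE$, and call the resulting objects $\Phi_n$ and $y_n$. We have $\|y_n\|\le R$ and $y_n=Df-V^*Z_ny_n$. Hence $\|(I-E)y_n\|\le\eta/(2R)$. As $\rho(s)$ is unitary,
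\[ 1-\|\Phi_nf\|^2=\|y_n\|^2-\|Ey_n\|^2\le2R\,\|(I-E)y_n\|\le\eta . \]
Thus $\|\Phi_n\|\le1$ and $\|\Phi_nf\|\ge1-\eta$ for every $n$.

Next we approximate $\sqrt{1-x}$ uniformly on $[0,1]$ by a real polynomial $p$ and truncate the Neumann series. Since $\|V^*Z_n\|\le\|V\|<1$, we can choose $p$ and $J$, independently of $n$, so that
\[ \Psi_n=V+p(VV^*)\,Z_n\sum_{j=0}^J(-V^*Z_n)^j\,p(V^*V) \]
satisfies $\|\Psi_n-\Phi_n\|\le\eta$ for all $n$.

By \eqref{alg}, $Z_n=V_{\varphi_n}$ with $\varphi_n=\Delta(s)^{n/2}\lambda(s)^n\varphi$. Therefore $\Psi_n=V_{g+k_n}$, where $k_n\in C_c(G)$ is a linear combination of convolution products of $g$, $\tilde g$ and $\varphi_n$. The pattern of the products and their coefficients do not depend on $n$, and every product contains a factor $\varphi_n$. By \eqref{cond} and \eqref{norms},
\[ \|\varphi_n\|_\omega\le\bigl(\Delta(s)^{1/2}\omega(s)\bigr)^n\|\varphi\|_\omega\to0, \]
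and so $\|k_n\|_\omega\to0$. The function $g'=(g+k_n)/(1+2\eta)$ satisfies
\[ \|V_{g'}\|\le\frac{1+\eta}{1+2\eta},\qquad\|V_{g'}f\|\ge\frac{1-2\eta}{1+2\eta},\qquad\|g'-g\|_\omega\le2\eta\|g\|_\omega+\|k_n\|_\omega . \]
It remains to take $\eta$ small and then $n$ large.
\end{proof}

\begin{prop}\label{baire}
Let ${\mathcal H}\subset\Ltwo(G)$ be the closed left invariant subspace generated by a countable set $F$ of unit vectors. Then the $g\in{\mathcal B}$ for which $V_g$ is isometric on ${\mathcal H}$ form a dense $G_\delta$-subset of ${\mathcal B}$.
\end{prop}

\begin{proof}
Convergence of $g$ in $X_\omega$ implies convergence in $\Ltwo(G)$, and hence pointwise convergence of $V_gf$. By Fatou's lemma, $g\mapsto\|V_gf\|$ is lower semicontinuous on $X_\omega$. It follows that $\|V_g\|\le1$ for all $g\in{\mathcal B}$, and that the sets
\[ \{g\in{\mathcal B}:\|V_gf\|>1-1/m\}\qquad(f\in F,\ m\ge1) \]
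are open in ${\mathcal B}$. They are dense by Lemma \ref{push}, so their intersection is a dense $G_\delta$ by Baire's theorem.

The intersection consists of those $g\in{\mathcal B}$ for which $V_g$ preserves the norm of each $f\in F$. Since $V_g$ is a contraction, the vectors whose norm it preserves form the kernel of $I-V_g^*V_g$. This is a closed left invariant subspace, so it contains $F$ iff it contains ${\mathcal H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is nonunimodular, the weight $\omega=1$ satisfies \eqref{cond}. Let ${\mathcal H}$ be as in Proposition \ref{baire}, with orthogonal projection $P$, and let $V_g$ be isometric on ${\mathcal H}$. Then $V_{Pg}=V_g$ on ${\mathcal H}$, so $Pg$ is admissible for ${\mathcal H}$. This proves (b). If $G$ is also first countable, Proposition \ref{nec}(a) allows us to take ${\mathcal H}=\Ltwo(G)$. If $G$ is discrete, a multiple of $1_{\{e\}}$ is admissible. The converse in (a) follows from Proposition \ref{nec}(a) and (b).
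\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
If \eqref{cond} fails, then $\Delta^{-1/2}\le\omega$, and Proposition \ref{nec}(b) excludes admissible vectors with $\omega g\in\Lone(G)$. If \eqref{cond} holds, Proposition \ref{baire} shows that admissible vectors are dense in ${\mathcal B}$. This set contains every $a\in C_c(G)$ with $\|V_a\|\le1$.

For a Lie group, replace $X_\omega$ by the Fr\'echet space of smooth functions for which all seminorms $\|Ag\|_\omega$ are finite, where $A$ runs through the left invariant differential operators. Replace ${\mathcal B}_0$ by ${\mathcal B}_0\cap C_c^\infty(G)$, which is $\|\cdot\|_\omega$-dense in ${\mathcal B}_0$ by \eqref{int}, and use smooth bumps. Since $A(a*b)=a*Ab$ and $A\lambda(s)=\lambda(s)A$, the functions $k_n$ in Lemma \ref{push} tend to zero in every seminorm. The proofs of Lemma \ref{push} and Proposition \ref{baire} therefore apply in this space.
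\end{proof}

\section{Proof of Theorem \ref{basis}}

The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from Proposition \ref{nec}(a) and (c). Discrete groups clearly satisfy (a). For the remaining groups we use the following criterion, which is a variant of the description of [IN]-groups by central functions \cite{Mo}.

\begin{lemma}\label{notIN}
$G$ is not an {\rm[IN]}-group iff $\inf_{t\in G}\mu(K\cap tKt^{-1})=0$ for every compact $K\subset G$. In that case the infimum is still zero when $t$ is restricted to the complement of a compact set.
\end{lemma}

\begin{proof}
A compact invariant neighborhood of $e$ violates the condition. Conversely, suppose that the infimum is $c>0$ for some $K$. Since $\mu(tKt^{-1})=\Delta(t)^{-1}\mu(K)$, the group is unimodular. So conjugation acts unitarily on $\Ltwo(G)$. The closed convex hull of the functions $1_{tKt^{-1}}$ has a unique element $\xi$ of least norm. It is conjugation-invariant, and it is nonzero because $\langle\xi,1_K\rangle\ge c$. The function $\kappa_\xi$ is continuous and conjugation-invariant, and it vanishes at infinity. Thus $\{|\kappa_\xi|\ge\|\xi\|^2/2\}$ is a compact invariant neighborhood of $e$.

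For the last claim, enlarge $K$ to a neighborhood of $e$. If $C$ is compact, then $K\cap\bigcap_{t\in C}tKt^{-1}$ is a neighborhood of $e$. Hence $\mu(K\cap tKt^{-1})$ is bounded away from zero on $C$.
\end{proof}

Until the last paragraph of this section, $G$ is second countable and not an [IN]-group. In particular it is neither compact nor discrete. For a finite set $\Gamma\subset G$, the Gram matrix of $(\lambda(\gamma)g)_{\gamma\in\Gamma}$ has entries $\kappa_g(\gamma^{-1}\gamma')$. We write $d(f;\Gamma,g)$ for the distance from $f$ to the span of these vectors.

We shall enlarge a finite orthonormal system by $M$ blocks of new translates. Each block reduces the distance to a given $f$ by a proportion of order $\theta$, but disturbs the Gram matrix. All $M$ disturbances can be repaired at once by adding a function of squared norm $O(\theta\sqrt M)$. The construction works because $\theta M$ can be large while $\theta\sqrt M$ is small.

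A finite set $B$, disjoint from $\Gamma$, is called {\bf generic over} $\Gamma$ if there is no identity
\[ \gamma_1^{\pm1}\cdots\gamma_r^{\pm1}=e\qquad(r\le6,\ \gamma_i\in\Gamma\cup B) \]
in which some element of $B$ occurs exactly once among the letters $\gamma_1,\dots,\gamma_r$.

\begin{lemma}\label{block}
Let $\Gamma\subset G$ be finite, let $f,g\in\Ltwo_c$ with $\|f\|\le1$ and $\|g\|^2\le2$, and let $\theta,\eta\in(0,1]$. There are a set $B$ of $N\ge2$ elements, generic over $\Gamma$, and $g^+\in\Ltwo_c$ with $\|g^+-g\|\le\eta$, such that
\begin{multline}\label{gram}
\sum_{\gamma,\gamma'\in\Gamma}\bigl|(\kappa_{g^+}-\kappa_g)(\gamma^{-1}\gamma')\bigr|
+\sum_{\substack{b,b'\in B\\ b\ne b'}}\Bigl|\kappa_{g^+}(b^{-1}b')-\frac\theta N\Bigr|\\
+2\sum_{\gamma\in\Gamma,\,b\in B}|\kappa_{g^+}(\gamma^{-1}b)|\le\eta
\end{multline}
and
\begin{equation}\label{gain}
d(f;\Gamma\cup B,g^+)\le(1+\theta/2)^{-1/2}\,d(f;\Gamma,g)+\eta .
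\end{equation}
\end{lemma}

\begin{proof}
Write $f=\sum_{\gamma\in\Gamma}c_\gamma\lambda(\gamma)g+dw$, where $d=d(f;\Gamma,g)\le1$ and $w\in\Ltwo_c$ is a unit vector orthogonal to all $\lambda(\gamma)g$, $\gamma\in\Gamma$. We shall take
\[ g^+=g+h,\qquad h=(\theta/N)^{1/2}\lambda(t^{-1})w,\qquad B=\{u_1t,\dots,u_Nt\}, \]
with the $u_i$ in a small neighborhood $U$ of $e$. We choose $N$, $U$, $t$ and the $u_i$ in this order.

The norm of $h$ does not depend on $t$, and $|\kappa_{g+h}-\kappa_g|\le2\|g\|\|h\|+\|h\|^2$. So we can fix $N\ge2$ so large that $\|h\|\le\eta$, that $\|h\|\sum|c_\gamma|\le\eta/2$, and that the first sum in \eqref{gram} is at most $\eta/2$. Then we fix a compact neighborhood $U$ of $e$ with
\[ \|\lambda(u)w-w\|\le\beta:=\frac{\eta}{4N(1+2|\Gamma|)}\qquad(u\in U). \]

Let $S$ be a compact set containing $\supp g$ and $U\supp w$. Put $K=U^{-1}U\cup SS^{-1}SS^{-1}$, and let $0<\delta<1/(N(N+2|\Gamma|))$. By Lemma \ref{notIN} there is $t$ with
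\[ \mu(K\cap tKt^{-1})\le\delta\mu(U),\qquad S\cap\gamma t^{-1}S=\emptyset\quad(\gamma\in\Gamma). \]
For $y\in G$ consider the set
\[ A_y=\{u\in U:utS\cap yS\ne\emptyset\}=U\cap ySS^{-1}t^{-1}. \]
If $u_0\in A_y$, then $u_0^{-1}A_y\subset K\cap tKt^{-1}$. Hence $\mu(A_y)\le\delta\mu(U)$ for every $y$.

Now choose $u_1,\dots,u_N$ independently at random, according to normalized Haar measure on $U$, and put $b_i=u_it$. With probability at least $1-N(N+2|\Gamma|)\delta>0$, each $b_iS$ is disjoint from all the sets
\[ b_jS\quad(j\ne i),\qquad S,\qquad\gamma S,\qquad\gamma t^{-1}S\quad(\gamma\in\Gamma). \]
An identity in which $b_i$ occurs exactly once determines $b_i$ from the other letters, and points are null sets. So almost surely the $b_i$ are distinct, lie outside $\Gamma$, and form a set that is generic over $\Gamma$. We fix a choice with all these properties.

In the decomposition
\[ \lambda(b_i)g^+=\lambda(b_i)g+(\theta/N)^{1/2}\lambda(u_i)w, \]
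the first term is supported in $b_iS$ and the second in $S$. The two terms of $\lambda(\gamma)g^+=\lambda(\gamma)g+\lambda(\gamma)h$ are supported in $\gamma S$ and $\gamma t^{-1}S$. By disjointness,
\begin{align*}
\kappa_{g^+}(b_i^{-1}b_j)&=(\theta/N)\,\langle\lambda(u_j)w,\lambda(u_i)w\rangle\qquad(i\ne j),\\
\kappa_{g^+}(\gamma^{-1}b_i)&=(\theta/N)^{1/2}\,\langle\lambda(u_i)w,\lambda(\gamma)g\rangle\qquad(\gamma\in\Gamma).
\end{align*}
The first number differs from $\theta/N$ by at most $2\beta/N$. The second has modulus at most $2\beta$, since $w\perp\lambda(\gamma)g$. So the last two terms in \eqref{gram} add up to at most $2N\beta+4N|\Gamma|\beta=\eta/2$. This proves \eqref{gram}.

Finally, $z=N^{-1/2}\sum_i\lambda(b_i)g$ satisfies $\|z\|^2\le2$ and $z\perp w$. We have
\[ N^{-1/2}\sum_i\lambda(b_i)g^+=z+\sqrt\theta\,w',\qquad\|w'-w\|\le\beta . \]
With $\alpha=\sqrt\theta/(2+\theta)$,
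\[ \|w-\alpha(z+\sqrt\theta\,w)\|^2\le\frac{4+2\theta}{(2+\theta)^2}=(1+\theta/2)^{-1}. \]
The vector $\sum c_\gamma\lambda(\gamma)g^++d\alpha(z+\sqrt\theta\,w')$ therefore lies within $\eta/2+d(1+\theta/2)^{-1/2}+\beta$ of $f$. This proves \eqref{gain}.
\end{proof}

The repair is first carried out in the regular representation of $G$ regarded as a discrete group. Let $\delta_x$ be the indicator function of $\{x\}$. For a finitely supported function $v$ on $G$ put
\[ \psi_v(x)=\sum_{p,q:\ qp^{-1}=x}v(p)\overline{v(q)} . \]

\begin{lemma}\label{repair}
Let $M\ge100$ and $\tau=M^{-1/2}$. Let $\Gamma_0$ be finite, and let $\Gamma_m=\Gamma_{m-1}\cup B_m$ for $1\le m\le M$, where $B_m$ has $N_m\ge2$ elements and is generic over $\Gamma_{m-1}$. There is a finitely supported real function $v$ with $\psi_v(e)\le3$ such that, for distinct $\gamma,\gamma'\in\Gamma_M$,
\[ \psi_v(\gamma^{-1}\gamma')=\begin{cases}-\tau/N_m&\text{if }\gamma,\gamma'\in B_m\text{ for some }m,\\ 0&\text{otherwise.}\end{cases} \]
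\end{lemma}

\begin{proof}
By genericity, if an identity has at most six letters from $\Gamma_M$, then no letter from the last block involved occurs exactly once. As a first consequence, let $\gamma\ne\gamma'$ be in $\Gamma_M$ and $b\ne b'$ in $B_m$. Then
\begin{equation}\label{pairs}
\gamma^{-1}\gamma'=b^{-1}b'\quad\text{implies}\quad\{\gamma,\gamma'\}=\{b,b'\}.
\end{equation}
Indeed, neither $\gamma$ nor $\gamma'$ can lie in a later block, and then both $b$ and $b'$ must occur a second time.

Order each block, and put $P_m=\{b^{-1}b':b,b'\in B_m,\ b<b'\}$ and $P=\bigcup_mP_m$. By \eqref{pairs}, each element of $P$ determines its pair of letters $\{b,b'\}$. We look for $v$ of the form
\[ v=\delta_e+\sum_{p\in P}x_p\delta_p,\qquad x_p\in\RR . \]
Setting $x_p=0$ for $p\notin P$, we have for $\sigma\ne e$
\[ \psi_v(\sigma)=x_\sigma+x_{\sigma^{-1}}+Q_\sigma(x),\qquad Q_\sigma(x)=\sum_{p,q\in P:\ qp^{-1}=\sigma}x_px_q . \]

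Suppose that $\sigma=\gamma^{-1}\gamma'=qp^{-1}$ with $\gamma\ne\gamma'$ in $\Gamma_M$ and $p,q\in P$. Then $p\ne q$. Let $B_m$ be the last block involved in this identity. There are three cases.
\begin{enumerate}
\item[(i)] Neither $p$ nor $q$ is in $P_m$. Then $\gamma$ or $\gamma'$ lies in $B_m$ and occurs only once, which is impossible.
\item[(ii)] Exactly one of $p,q$ is in $P_m$. Then its two letters must be $\gamma$ and $\gamma'$.
\item[(iii)] Both are in $P_m$. At least two letters belong to just one of $p,q$, and every such letter must be $\gamma$ or $\gamma'$. So the two pairs of letters are $\{\gamma,c\}$ and $\{\gamma',c\}$, in some order, with $c\in B_m$.
\end{enumerate}
In particular $\gamma,\gamma'\in B_m$. Together with \eqref{pairs}, this shows that $\psi_v(\gamma^{-1}\gamma')=0$ for every choice of $x$, unless $\gamma$ and $\gamma'$ lie in a common block.

Now let $\sigma\in P_m$. Case (iii) contributes at most $2N_m$ terms to $Q_\sigma$. In case (ii), one of $p,q$ equals $\sigma$, which leaves only the possibility $p=\sigma$, $q=\sigma^2$. On the box
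\[ {\mathcal C}=\{x\in\RR^P:|x_p|\le2\tau/N_m\text{ for all }m\text{ and }p\in P_m\} \]
all coordinates are bounded by $\tau$, and we obtain
\[ |Q_\sigma(x)|\le2N_m\Bigl(\frac{2\tau}{N_m}\Bigr)^2+\frac{2\tau}{N_m}\,\tau=\frac{10\tau^2}{N_m}\le\frac\tau{N_m}. \]
By \eqref{pairs}, $x_\sigma+x_{\sigma^{-1}}=n_\sigma x_\sigma$, where $n_\sigma=2$ if $\sigma=\sigma^{-1}$ and $n_\sigma=1$ otherwise. The continuous map whose coordinates are
\[ x\mapsto-n_\sigma^{-1}\bigl(\tau/N_m+Q_\sigma(x)\bigr)\qquad(\sigma\in P_m,\ 1\le m\le M) \]
sends ${\mathcal C}$ into itself. By Brouwer's theorem it has a fixed point. For the corresponding $v$ we have $\psi_v(\sigma^{-1})=\psi_v(\sigma)=-\tau/N_m$ for $\sigma\in P_m$. Moreover
\[ \psi_v(e)=1+\sum_px_p^2\le1+\sum_{m=1}^M\frac{N_m^2}2\Bigl(\frac{2\tau}{N_m}\Bigr)^2=3 .\qedhere \]
\end{proof}

\begin{lemma}\label{realize}
Let $v_1,\dots,v_n$ be finitely supported functions on $G$, let $T\subset G$ be finite with $e\in T$, and let $C\subset G$ be compact. There is $k\in\Ltwo_c$, vanishing on $C$, with $\kappa_k=\sum_i\psi_{v_i}$ on $T$.
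\end{lemma}

\begin{proof}
Let $F$ be a finite set containing the supports of the $v_i$. As $G$ is not compact, there is a point outside $F^{-1}C$. It has a relatively compact open neighborhood $W$ such that $FW\cap C=\emptyset$ and the sets $xW$, $x\in TF$, are pairwise disjoint. As $G$ is not discrete, there are orthonormal functions $\xi_1,\dots,\xi_n\in\Ltwo(W)$. The vectors $\lambda(x)\xi_i$ with $x\in TF$ and $1\le i\le n$ are orthonormal. Hence $k=\sum_i\sum_{x\in F}v_i(x)\lambda(x)\xi_i$ has the required properties.
\end{proof}

We now combine the three lemmas.

\begin{prop}\label{step}
Let $\Gamma_0\subset G$ be finite and nonempty, and let $g_0\in\Ltwo_c$ be such that $(\lambda(\gamma)g_0)_{\gamma\in\Gamma_0}$ is orthonormal. Let $f\in\Ltwo_c$ be a unit vector and $\varepsilon>0$. There are a finite set $\Gamma\supset\Gamma_0$ and $g\in\Ltwo_c$ with $\|g-g_0\|<\varepsilon$ such that $(\lambda(\gamma)g)_{\gamma\in\Gamma}$ is orthonormal and
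\[ \sum_{\gamma\in\Gamma}|\langle f,\lambda(\gamma)g\rangle|^2>1-\varepsilon . \]
\end{prop}

\begin{proof}
Let $M\ge100$, and put $\theta=M^{-3/4}$ and $\eta=M^{-2}$. Starting from $(\Gamma_0,g_0)$, apply Lemma \ref{block} $M$ times. This gives blocks $B_m$ of size $N_m$ and functions $g_m$ with $\|g_m-g_0\|\le1/M$. In particular the hypothesis $\|g_m\|^2\le2$ holds at each stage. Put $\Gamma=\Gamma_0\cup B_1\cup\dots\cup B_M$. By \eqref{gain},
\[ d_M:=d(f;\Gamma,g_M)\le(1+\theta/2)^{-M/2}+1/M , \]
which tends to zero as $M\to\infty$.

Let $L(\gamma,\gamma')=\theta/N_m$ if $\gamma,\gamma'$ are distinct elements of $B_m$, and let $L(\gamma,\gamma')=0$ for all other pairs in $\Gamma$. Adding up the estimates \eqref{gram} gives
\begin{equation}\label{total}
\sum_{\gamma\ne\gamma'}\bigl|\kappa_{g_M}(\gamma^{-1}\gamma')-L(\gamma,\gamma')\bigr|\le1/M .
\end{equation}
Take $v$ from Lemma \ref{repair} and set $v_0=(\theta/\tau)^{1/2}v$. Then
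\[ \psi_{v_0}(\gamma^{-1}\gamma')=-L(\gamma,\gamma')\quad(\gamma\ne\gamma'),\qquad\psi_{v_0}(e)\le3\theta/\tau=3M^{-1/4}. \]

On the symmetric set $\Sigma=\Gamma^{-1}\Gamma\setminus\{e\}$ consider the remaining error $r=\kappa_{g_M}+\psi_{v_0}$. It satisfies $r(\sigma^{-1})=\overline{r(\sigma)}$, and $\sum_\Sigma|r|\le1/M$ by \eqref{total}. For $\sigma\in\Sigma$ write $r(\sigma)=-|r(\sigma)|\,\overline{\zeta_\sigma}$ with $|\zeta_\sigma|=1$, and put $v_\sigma=(|r(\sigma)|/2)^{1/2}(\delta_e+\zeta_\sigma\delta_\sigma)$. Then
\[ \psi_{v_\sigma}=|r(\sigma)|\,\delta_e-\tfrac12\bigl(r(\sigma)\delta_\sigma+r(\sigma^{-1})\delta_{\sigma^{-1}}\bigr). \]
So $\sum_{\sigma\in\Sigma}\psi_{v_\sigma}$ equals $-r$ on $\Sigma$ and is at most $1/M$ at $e$. Applying Lemma \ref{realize} to $v_0$ and the $v_\sigma$, we obtain $k\in\Ltwo_c$ with
\[ \kappa_k=-\kappa_{g_M}\text{ on }\Sigma,\qquad\|k\|^2\le3M^{-1/4}+1/M, \]
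such that $k$ vanishes on $\Gamma^{-1}\Gamma\supp g_M$ and on $\Gamma^{-1}\supp f$.

For all $\gamma,\gamma'\in\Gamma$, the vector $\lambda(\gamma)k$ is then orthogonal to $\lambda(\gamma')g_M$ and to $f$. Hence $\kappa_{g_M+k}=\kappa_{g_M}+\kappa_k=0$ on $\Sigma$. With $c=\|g_M+k\|$ and $g=(g_M+k)/c$, the system $(\lambda(\gamma)g)_{\gamma\in\Gamma}$ is orthonormal. Moreover $c\to1$ and $\|g-g_0\|\to0$ as $M\to\infty$.

The Hermitian matrix $L$ is bounded below by $-\theta$. By \eqref{total}, the Gram matrix of $(\lambda(\gamma)g_M)_{\gamma\in\Gamma}$ is therefore bounded below by $a_M=\|g_M\|^2-\theta-1/M$, which tends to $1$. The Gram matrix and the frame operator of a finite system have the same nonzero eigenvalues. Consequently
\[ \sum_{\gamma\in\Gamma}|\langle f,\lambda(\gamma)g\rangle|^2=c^{-2}\sum_{\gamma\in\Gamma}|\langle f,\lambda(\gamma)g_M\rangle|^2\ge c^{-2}a_M(1-d_M^2). \]
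The right-hand side tends to $1$, so any sufficiently large $M$ will do.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{basis}]
Let $(f_n)_{n\ge1}$ be a sequence in $\Ltwo_c$ that is dense in the unit sphere of $\Ltwo(G)$. Let $g_0\in\Ltwo_c$ be any unit vector, and let $\Gamma_0=\{e\}$ and $\varepsilon>0$. Proposition \ref{step} yields increasing finite sets $\Gamma_n$ and functions $g_n\in\Ltwo_c$ such that $(\lambda(\gamma)g_n)_{\gamma\in\Gamma_n}$ is orthonormal and
\[ \|g_n-g_{n-1}\|<\frac{2^{-n}\varepsilon}{|\Gamma_{n-1}|},\qquad\sum_{\gamma\in\Gamma_n}|\langle f_n,\lambda(\gamma)g_n\rangle|^2>1-\frac1n . \]
The limit $g=\lim g_n$ satisfies $\|g-g_n\|\le2^{-n}\varepsilon/|\Gamma_n|$. Its translates along $\Gamma=\bigcup\Gamma_n$ are orthonormal, and
\[ \sum_{\gamma\in\Gamma_n}|\langle f_n,\lambda(\gamma)g\rangle|^2\ge1-\frac1n-2^{1-n}\varepsilon . \]
So the distance from $f_n$ to the closed span of these translates tends to zero. Every unit vector is the limit of a subsequence of $(f_n)$, so the system is complete. Since $\|g-g_0\|\le\varepsilon$, the density claim follows as well.

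Finally, let $G$ be merely first countable and not an [IN]-group. Start with an open $\sigma$-compact subgroup $H_1$. Given $H_n$, exhaust it by countably many compact sets $K$ whose interiors cover $H_n$. For each $K$, use Lemma \ref{notIN} to choose a sequence of elements $t$ along which $\mu(K\cap tKt^{-1})\to0$. Let $H_{n+1}$ be generated by $H_n$ and all these elements. Then $H=\bigcup H_n$ is open and $\sigma$-compact, hence second countable. By Lemma \ref{notIN} it is not an [IN]-group. So $\Ltwo(H)$ has an orthonormal basis $(\lambda(\gamma)g)_{\gamma\in\Gamma}$. If $x$ runs through a set of representatives of $G/H$, the vectors $\lambda(x\gamma)g$ form an orthonormal basis of $\Ltwo(G)$.
\end{proof}

\section{Concluding remarks}

Among nondiscrete first countable groups, the obstruction to an admissible vector for $\lambda_G$ is exactly unimodularity, and the obstruction to an orthonormal basis of translates is exactly the [IN] property. The type of $\lambda_G$ plays no role in either problem.

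By a theorem of Iwasawa \cite{Iw}, a connected locally compact group is an [IN]-group iff its commutator subgroup is relatively compact. A nontrivial connected Lie group therefore has an orthonormal basis of translates iff its commutator subgroup is not relatively compact. For instance, ${\rm SL}(2,\RR)$, the Euclidean motion group of the plane, and all nonabelian simply connected nilpotent Lie groups have such bases, although their regular representations have no admissible vectors. Projecting the basis onto an invariant subspace gives a Parseval frame of the form $(\pi(\gamma)g)_{\gamma\in\Gamma}$ for every subrepresentation $\pi$ of $\lambda_G$, with $\Gamma$ independent of $\pi$.

In Example \ref{toy}, after Haar measure is divided by $\log 2$, one vector is admissible and also generates an orthonormal basis. Our proofs of Theorems \ref{main} and \ref{basis} construct the two vectors separately. We do not know whether they can be chosen equal for every second countable nonunimodular group.

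\end{document}
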